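\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Exact finite-size damping and photon flux of a driven condensate in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear fluctuation theory of a driven condensate in a lossy cavity below the self-organization threshold, keeping all atomic modes and making no bath approximation for them. In a long one-dimensional trap with a flat bottom and walls of arbitrary profile, the roton-like mode obeys a delay equation. It decays by emitting sound at the walls and revives once the sound has crossed the trap. The initial damping rate generically stays finite at threshold, and no wall makes it vanish with the previously predicted exponent 1. Close to threshold the walls lower the soft-mode frequency by a factor that does not depend on the trap length. We also find the long-time photon number for an arbitrary atomic spectrum, in any dimension. Every finite trap gives exactly the two-mode Dicke value, while a continuum always gives less below a sharply determined temperature. The finite-size suppression of the flux is therefore transient, and we obtain its full time dependence.
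\end{abstract}

\maketitle

\textit{Introduction -}
Quantum gases in optical resonators are many-body systems whose critical fluctuations can be followed in real time through the emitted light~\cite{rmp}. A transversely pumped Bose-Einstein condensate orders into a density wave above a critical pump strength~\cite{baumann}, and a roton-like mode softens on the way~\cite{mottl}. With two atomic modes retained, the transition is that of the open Dicke model~\cite{nagy10}, whose photon number diverges with exponent 1~\cite{nagy11,oztop,torre}. The measured photon number lies well below that prediction, and the fluctuations are damped at a pump-dependent rate~\cite{brennecke}.

Kulkarni, \"Oztop and T\"ureci~\cite{kot} attributed both effects to the finite length $D$ of the condensate. They treated the other Bogoliubov modes of a box as a bath, and reported a super-Ohmic spectral density and an $O(1/D)$ damping rate that vanishes linearly at threshold. They also found a suppressed flux, but left open whether other parameters give an enhancement. Later work turned to Beliaev and Landau damping~\cite{konya,mixa} and to the asymptotic exponents produced by power-law baths~\cite{nagydomokos,lundgren}. To our knowledge the finite-size problem itself has remained unsolved. Its difficulty is that the damping rate and the level spacing are both of order $1/D$, so that a large $D$ does not turn the other modes into a bath.

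In the present work we solve this problem without perturbation theory. We first obtain the susceptibility of a trap with arbitrary walls up to exponentially small errors. From it we derive the ring-down of the roton, its damping rate and a finite-size scaling function for the critical region. We then go beyond the adiabatic limit and derive an exact formula for the photon number that holds for any spectrum and any pump below threshold. The results confirm the flux exponent of Ref.~\cite{kot}, correct its damping exponent, and settle the sign and duration of the suppression.

\textit{Model -}
We set $\hbar=k_B=1$. The cavity has field decay rate $\kappa>0$, detuning $\Delta=\omega_c-\omega_p>0$ and mode function $f=\sin(Gx+\theta)$. The fluctuations are governed by the Hamiltonian of Ref.~\cite{kot},
\begin{gather}
H=\Delta a^\dagger a+\sum_n\omega_n d_n^\dagger d_n+(a+a^\dagger)Q,\label{H}\\
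Q=g\int f\,\delta\rho\,dx=\sum_n\lambda_n(d_n+d_n^\dagger),\nonumber
\end{gather}
where $d_n$ are the Bogoliubov modes of the trap and $g$ is proportional to the pump amplitude. All our statements concern this quadratic model, the leading order in inverse atom number. As in Ref.~\cite{kot} we omit the static drive $g\int f\rho\,dx$. It vanishes for a symmetric trap centered on a node of $f$, and can otherwise be cancelled by driving the cavity.

The atoms enter through a symmetric positive measure $\sigma$, which has weight $\lambda_n^2/\omega_n$ at $\pm\omega_n$, and through the susceptibility
\begin{equation}
\chi(z)=\int\sigma(d\omega)\,\frac{\omega}{\omega-z}.
\end{equation}
We also allow $\sigma$ to be continuous, and write $\sigma'$ for the density of its absolutely continuous part. We assume that $\chi_0=\int\sigma$ and $M_2=\int\omega^2\sigma$ are finite. In a trap, the $f$-sum rule gives $M_2=(g^2/m)\int\rho|\nabla f|^2$. Define
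\begin{gather}
P(z)=\Delta^2+(\kappa-iz)^2,\qquad F=P-2\Delta\chi,\nonumber\\
r=2\Delta\chi_0/P_0,\qquad \varepsilon=1-r,
\end{gather}
with $P_0=P(0)$. The collective frequencies are the zeros of $F$, and
\begin{equation}
-\frac{F}{z}=z+2i\kappa-\frac{P_0\varepsilon}{z}+2\Delta\int\frac{\sigma(d\omega)}{\omega-z}.
\label{Fz}
\end{equation}
For $\varepsilon>0$ and $\im z>0$ the imaginary part exceeds $2\kappa$, so no mode grows. For $\varepsilon<0$, $F$ changes sign on the positive imaginary axis. Hence $r$ is the pump power in units of its critical value, and we take $0<r<1$.

The response of $Q$ in the pumped system is $\Pi=P\chi/F$. Like $\chi$, it is generated by a symmetric positive measure $\sigma_\Pi$, which has mass $\Pi(0)=\chi_0/\varepsilon$ (Appendix~B). Suppose a weak static lattice $\propto f$ is removed at $t=0$. The normalized signal $\langle Q(t)\rangle$ is the ring-down $C(t)=\int\sigma_\Pi e^{-i\omega t}/\Pi(0)$, and
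\begin{equation}
\int_0^\infty C(t)e^{izt}dt=\frac{\Pi(z)/\Pi(0)-1}{iz}.
\label{C}
\end{equation}

For the ring-down we consider a one-dimensional condensate $\psi=\sqrt\rho$ with constant density $\rho_0$ over a length $D$ and chemical potential $\mu=U\rho_0>0$. It ends in two wall layers $j=L,R$ of fixed finite width. There $\psi$ is any smooth positive profile with a Dirichlet or Neumann condition at the outer end, held by the bounded potential $V=\mu-U\rho+\psi''/(2m\psi)$. Layers of zero width with Neumann conditions give the box of Ref.~\cite{kot}. We write $e_k=k^2/2m$, $E^2=e_G(e_G+2\mu)$ and $c^2=\mu/m$. The wave number $q(z)\simeq z/c$ solves $e_q(e_q+2\mu)=z^2$, and $v=dz/dq$.

Near wall $j$ we measure $x$ inward from the start of the flat region, so that $f=\sin(Gx+\theta_j)$. The wall supports a standing wave $\propto\cos(qx+\phi_j)$ with density amplitude $2\psi u_j$, normalized as in Appendix~A. Its coupling to the light is
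\begin{equation}
A_j=(E^2-z^2)\sqrt{\frac{2m}{\rho_0e_G\,qzv}}\;a_j,\quad a_j=\int\psi fu_j\,dx.
\label{A}
\end{equation}
Half-line integrals are finite parts, with oscillating terms at the upper limit dropped. Appendix~A proves
\begin{gather}
\frac{\chi(z)}{\chi_b}=\frac{E^2}{E^2-z^2}+\frac{h(z)}{D}-\frac{2E^2zv\,W(z)}{D(E^2-z^2)^2}+O(e^{-p_0D}),\nonumber\\
W=\frac{(A_L^2+A_R^2)\cos\Theta+2A_LA_R}{\sin\Theta}.
\label{chi}
\end{gather}
Here $\chi_b=g^2\rho_0De_G/E^2$, $\Theta=qD+\phi_L+\phi_R$ and $p_0>0$. The functions $h$ and $A_j$ are analytic and even in $z$, real for real $z$, and depend on $D$ only through $\theta_j$. Equation~(\ref{chi}) holds at $z=0$ and at $z=\Omega+isv/D$, for fixed $\re s>0$ and $0\le\Omega<E$. A discrete set of values $\Omega>0$ is excluded, and this set is empty for the box. We take $D\to\infty$ along sequences on which $\theta_j$ and $\Theta(\Omega)$ converge modulo $2\pi$. Every sequence contains such a subsequence.

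\textit{Adiabatic elimination -}
A fast cavity softens the roton to $\Omega=E\sqrt\varepsilon$ and damps it at the rate $\gamma_c=rE^2\kappa/P_0$. To let this rate compete with the walls we take $\Delta,\kappa\propto D$ and set $\gamma_c=\Gamma_cv/D$. The strictly adiabatic theory, $P\to P_0$, is the case $\Gamma_c=0$.

Fix $r$, put $z=\Omega+isv/D$ and let $\zeta=e^{i\Theta_0-s}$, where $\Theta_0=\lim\Theta(\Omega)$. Then $W\to-i\Sigma(s)$ with
\begin{equation}
\Sigma=\frac{A_+^2}{2}\frac{1+\zeta}{1-\zeta}+\frac{A_-^2}{2}\frac{1-\zeta}{1+\zeta},\qquad A_\pm=A_L\pm A_R .
\end{equation}
We insert \Eq{chi} into $\chi_0/\Pi=\chi_0/\chi-rP_0/P$. The terms of order $D^0$ cancel, and those of order $1/D$ give
\begin{equation}
\frac{\Pi(z)}{\Pi(0)}\simeq\frac{i\Omega D}{2v}\hat B(s),\quad
\hat B=\frac{1}{s+\Gamma_c+i\beta+\Sigma(s)}.
\label{B}
\end{equation}
The real shift is $\beta=E^2r[h(0)-rh(\Omega)]/(2\Omega v)$, and $\simeq$ means that the ratio tends to one.

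Positivity turns this into a statement about time. Rescale the probability measure $\sigma_\Pi/\Pi(0)$ by $\omega\mapsto(\omega-\Omega)D/v$. By \Eq{B} its Stieltjes transform at $is$ tends to $i\hat B(s)/2$. It therefore converges vaguely~\cite{teschl} to a measure of mass $\lim_{s\to\infty}s\hat B/2=1/2$. By symmetry the other half sits at $-\Omega$, so no weight is lost and the Fourier transforms converge. Thus
\begin{equation}
C(t)=\re[e^{-i\Omega t}B(\tau)]+o(1),\qquad \tau=vt/D,
\end{equation}
uniformly for bounded $\tau$, where $B$ has Laplace transform $\hat B$. Expanding $\Sigma$ in powers of $\zeta$ gives
\begin{equation}
\dot B(\tau)=-(\Gamma_c+\Gamma_e+i\beta)B(\tau)-\sum_{k\ge1}c_ke^{ik\Theta_0}B(\tau-k).
\label{delay}
\end{equation}
Here $B(0)=1$, $B=0$ for $\tau<0$, and $\Gamma_e=A_L^2+A_R^2$. The echo strengths are $c_k=4A_LA_R$ for odd $k$ and $c_k=2\Gamma_e$ for even $k$. Equations of this type are known for a level coupled to an equally spaced ladder~\cite{ladder}.

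Until the sound has crossed the trap, $\tau<1$, the decay is exponential with rate $\gamma_c+\gamma_e$, where $\gamma_e=\Gamma_ev/D$. During $1<\tau<2$ the amplitude gains the echo
\[
-4A_LA_Re^{i\Theta_0}(\tau-1)\,e^{-(\Gamma_c+\Gamma_e+i\beta)(\tau-1)} .
\]
For $|A_L|=|A_R|$, $\Gamma_c=0$ and $\Gamma_e\gg1$, the roton first disappears and then returns to $2/e$ of its initial amplitude, however long the trap is.

As $\Omega\to0$, Appendix~A gives $A_j\to G\mathcal N_j/\chi_G$, so that
\begin{equation}
\gamma_e\to\frac cD\sum_{j}\Big(\frac{G\mathcal N_j}{\chi_G}\Big)^2,\qquad
\mathcal N_j=\int f\,\frac{\partial\rho_j}{\partial\mu}\,dx.
\label{thr}
\end{equation}
Here $\chi_G=2\rho_0/(e_G+2\mu)$, and the derivative is taken at fixed $V$. The quantity $\mathcal N_j$ is the number of atoms that a unit lattice expels from the region of wall $j$. A friction given by the square of a static displaced charge is the structure of the Korringa-Shiba relation for the quantum $RC$ circuit~\cite{rc}. The rate is nonzero at threshold unless $\mathcal N_L=\mathcal N_R=0$. Moreover each $A_j$ is even in $\Omega$, and hence analytic in $\varepsilon$. Since $\gamma_e$ is a sum of squares, \emph{its critical exponent is an even integer, generically zero, and never 1.}

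For the box, $\phi_j=0$ and $u_j\propto\cos qx$. With $y=\sqrt{\mu^2+\Omega^2}$, \Eq{A} gives $A_j=(y+e_G+\mu)\cos\theta_j/(2y)$, and
\begin{equation}
\gamma_e=\frac{(\cos^2\theta_L+\cos^2\theta_R)\,(y+e_G+\mu)^2}{2Dy\sqrt{2m(y+\mu)}}.
\label{box}
\end{equation}
Because $y<e_G+\mu$, this rate rises monotonically with the pump. The disagreement with Ref.~\cite{kot} can be checked directly on the overlaps of the box modes,
\[
T_{0n}=\frac{\sqrt2\,G\,[\cos\theta_L+(-1)^n\cos\theta_R]}{D\,(G^2-k_n^2)},\qquad k_n=\frac{\pi n}{D}.
\]
They do not vanish as $k_n\to0$, so $\lambda_n^2\propto T_{0n}^2e_{k_n}/\omega_n\propto k_n$ and the spectral density is Ohmic. The cubic density used in Ref.~\cite{kot} would require $T_{0n}\propto k_n$.

The roton reaches the lowest sound modes in the critical window $\varepsilon=\tilde\varepsilon\,(c/ED)^2$. There we put $z=isc/D$ and evaluate $A_j$ and $v$ at zero frequency. Since $h$ is even, $[h(z)-h(0)]/D=O(D^{-3})$. Equation~(\ref{chi}) then gives $(ED/c)^2F/P\to\mathcal F(s)$, with
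\begin{equation}
\mathcal F=\tilde\varepsilon+s^2+2\Gamma_cs+A_+^2\Big(s\coth\frac s2-2\Big)+A_-^2\,s\tanh\frac s2 .
\label{crit}
\end{equation}
By \Eq{C} and the same positivity argument, $C$ converges to the function of $\tau$ whose Laplace transform is $(1-\tilde\varepsilon/\mathcal F)/s$.

A symmetric trap centered on a node has $A_+=0$. Its ring-down obeys $\ddot C+2(\Gamma_c+\Gamma_e)\dot C+\tilde\varepsilon C=0$ for $\tau<1$. This is overdamped for $\tilde\varepsilon<(\Gamma_c+\Gamma_e)^2$, even in the strictly adiabatic theory. At longer times the small-$s$ form of \Eq{crit} matters. For general walls, $\Gamma_c=0$ and $\tilde\varepsilon\to0$, the ring-down is carried by a single frequency,
\begin{equation}
\omega_{\rm soft}=E\sqrt{\varepsilon/M},\qquad M=1+\frac{A_+^2}{6}+\frac{A_-^2}{2}.
\label{mass}
\end{equation}
The two-mode theory has $M=1$. The factor $M$ is the inertia of the sound field dragged by the roton, and it does not tend to one as $D\to\infty$. For the symmetric box, $M=1+2\cos^2\theta_L\,(1+e_G/2\mu)^2$.

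\textit{Beyond the adiabatic limit -}
We now allow any $\Delta$, $\kappa$ and $\sigma$. The pump is switched on at $t=0$ with the cavity empty. The atomic modes are initially uncorrelated and phase symmetric, with occupations $N(\omega)$ such that $\omega N(\omega)$ is bounded. This includes all thermal states.

The Langevin equations are $\dot a=-(\kappa+i\Delta)a-iQ+\sqrt{2\kappa}\,a_{\rm in}$ and $\dot d_n=-i\omega_nd_n-i\lambda_n(a+a^\dagger)$. We use the transform $\hat a(z)=\int_0^\infty a\,e^{izt}dt$, and set $b=\sqrt{2\kappa}\,a_{\rm in}+a(0)\delta(t)$. Eliminating the atoms gives
\begin{gather}
\hat a=(\cdots)\,\hat b+i\hat Y\,\widehat{b^\dagger}+\hat K\,\hat Q_0,\nonumber\\
\hat Y=\chi/F,\qquad \hat K=-(\Delta+z+i\kappa)/F,
\end{gather}
where $Q_0$ is the freely evolving $Q$. The first term annihilates the vacuum. For any function $K(t)$ we write $K_t(\omega)=\int_0^tK(t')e^{i\omega t'}dt'$. The photon number is then
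\begin{equation}
n(t)=Y(t)^2+2\kappa\int_0^tY^2dt'+\int\sigma(d\omega)\,w(\omega)|K_t(\omega)|^2,
\label{nt}
\end{equation}
with $w=\omega N(\omega)$ for $\omega>0$ and $w=|\omega|[N(|\omega|)+1]$ for $\omega<0$. The emitted flux is $2\kappa n$.

The second term is fixed by a sum rule. Let $P_\pm=(\Delta\pm\omega)^2+\kappa^2$. On the real axis $|P|^2=P_+P_-$, $\im P=-2\kappa\omega$ and $\im\chi=\pi\omega\sigma'$. From $1/\Pi=1/\chi-2\Delta/P$ we obtain
\begin{equation}
\sigma_\Pi'=\frac{\im\Pi}{\pi\omega}=\frac{\sigma'P_+P_-}{|F|^2}+\frac{4\Delta\kappa}{\pi}|\hat Y|^2 .
\label{dens}
\end{equation}
The measure $\sigma_\Pi$ has no singular part (Appendix~B), so this density integrates to $\chi_0/\varepsilon$. Plancherel's theorem gives
\begin{gather}
2\kappa\int_0^\infty Y^2dt=n_D-\int_0^\infty\frac{\sigma'P_+P_-}{2\Delta|F|^2}\,d\omega,\label{sum}\\
n_D=\frac{\chi_0}{4\Delta\varepsilon}=\frac{\Delta^2+\kappa^2}{8\Delta^2}\,\frac{r}{1-r}.\nonumber
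\end{gather}
The number $n_D$ is the two-mode Dicke result~\cite{nagy11,oztop,kot}.

Appendix~B shows that $Y(t)\to0$. It also shows that $K_t$ tends to $\hat K$ on the absolutely continuous part of $\sigma$ and to zero on the rest, in the norm needed in \Eq{nt}. The last term there thus tends to $\int_0^\infty\omega\sigma'[NP_++(N+1)P_-]\,|F|^{-2}d\omega$. We add \Eq{sum} and use $P_++P_-=2(P_0+\omega^2)$ and $P_+-2\Delta\omega=P_0+\omega^2$. The result is
\begin{gather}
n(\infty)=n_D+2\int_0^\infty\!d\omega\,\omega\sigma'\,\frac{P_0+\omega^2}{|F(\omega)|^2}\,[N-N_c],\nonumber\\
N_c(\omega)=\frac{(\Delta-\omega)^2+\kappa^2}{4\Delta\omega}.
\label{main}
\end{gather}
The function $N_c$ is the sideband-cooling limit of weak-coupling optomechanics~\cite{cooling}. Here it appears in an identity that holds up to the critical point.

A finite trap has a discrete spectrum, so $\sigma'=0$ and $n(\infty)=n_D$. \emph{At a given fraction of the critical pump, the stationary flux does not depend on the size, shape, dimension or interaction strength of the condensate.} The cavity damps every mode that it couples to~\cite{horak}, and the same coupling heats that mode until it no longer acts as a cold bath.

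For a thermal continuum, $N\le N_c$ at all frequencies exactly when
\begin{equation}
T\le T_*=\inf_{\omega>0}\frac{\omega}{\ln(P_+/P_-)},\qquad \frac\kappa2\le T_*\le\frac{P_0}{4\Delta}.
\end{equation}
The upper bound is the limit $\omega\to0$. The lower one follows from $\ln(P_+/P_-)=\int_{\Delta-\omega}^{\Delta+\omega}2x\,dx/(x^2+\kappa^2)\le2\omega/\kappa$. For $T\le T_*$, every spectrum with $\sigma'\ne0$ suppresses the flux at every pump. For $T>T_*$, any continuum confined to an interval on which $N>N_c$ enhances it. The criterion is therefore sharp. In particular, for $T\le T_*$ no atomic spectrum can raise the flux exponent above 1. This extends to all spectra a bound obeyed by the power-law exponents of Refs.~\cite{nagydomokos,lundgren}.

A long trap passes from the continuum behavior to the discrete one as time goes on. In the limit that led to \Eq{delay}, with $\Gamma_c>0$, Appendix~C proves
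\begin{equation}
\frac{n(\tau D/v)}{n_D}\to2\Gamma_c\int_0^\tau|B(\tau')|^2d\tau' .
\label{cross}
\end{equation}
Before the first echo the right-hand side is
\[
\frac{\gamma_c}{\gamma_c+\gamma_e}\big[1-e^{-2(\gamma_c+\gamma_e)t}\big].
\]
For $\Gamma_e\gg1$ the flux thus settles on a suppressed plateau. By \Eq{thr} the suppression factor generically stays below one as $r\to1$, so the walls reduce the leading critical amplitude. The echoes then raise the ratio monotonically to exactly one.

\textit{Conclusion -}
We have solved the finite-size problem of a driven condensate in a cavity within the linear theory. The walls damp the roton at a rate that generically survives at threshold, return the emitted sound after a transit time, and add a size-independent mass to the soft mode. The long-time flux is given by \Eq{main} for every spectrum, and the suppression caused by finite size is a transient. The wall results assume one dimension and layers of finite width, and collisions between quasiparticles are not included. Since \Eq{box} is monotonic, the box model does not account for the measured fall of the damping near threshold~\cite{brennecke}. Revivals at multiples of $D/v$ would distinguish wall damping from collisional damping~\cite{konya} in a flat-bottom trap.

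\section{Appendix A: Susceptibility of the trap}

\textit{Channels -}
Let $L_-=-\partial_x^2/2m+V+U\rho-\mu$ and $L_+=L_-+2U\rho$. We have $L_-\ge0$, because $L_-\psi=0$ with $\psi>0$. Linear response gives $\chi=2g^2\int\mathbf s\cdot\Phi\,dx$, where $\Phi=(u,\tilde u)$ solves
\begin{equation}
\begin{pmatrix}L_+&-z\\-z&L_-\end{pmatrix}\Phi=\mathbf s,\qquad \mathbf s=(\psi f,0).
\label{bdg}
\end{equation}
Dot products involve no complex conjugation. Put $b_z=\mu+\sqrt{\mu^2+z^2}$. In the flat region the system separates along the orthonormal vectors
\[
\mathbf n_1=\frac{(z,b_z)}{\sqrt{z^2+b_z^2}},\qquad \mathbf n_2=\frac{(b_z,-z)}{\sqrt{z^2+b_z^2}} .
\]
The homogeneous solutions are $\mathbf n_1e^{\pm iqx}$ (open channel) and $\mathbf n_2e^{\pm px}$ (closed channel), with $p=\sqrt{2mb_z}$. There is also a driven solution $\Phi_b\propto f$, for which $\mathbf s\cdot\Phi_b=\rho_0e_Gf^2/(E^2-z^2)$.

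\textit{One wall -}
The homogeneous solutions that obey the boundary condition form a two-dimensional space, analytic in $z$. Call $z$ regular if one of them, $\Phi_j^g$, contains $e^{px}$. We normalize that coefficient to one. The point $z=0$ is regular, because there the equations decouple and $L_+>0$ forbids a decaying solution of $L_+u=0$. By analyticity the nonregular real points are discrete. They form the excluded set. For the box the channels never mix, and all points are regular.

At a regular point there is, up to scale, one solution without $e^{px}$. Its open part is nonzero. Otherwise its Wronskian with $\Phi_j^g$ would be nonzero, which the boundary condition forbids. We normalize it in the flat region as
\[
\Phi_j=(u_j,\tilde u_j)=\mathbf n_1\cos(qx+\phi_j)+O(e^{-px})\,\mathbf n_2 .
\]
At $z=0$ it equals $(0,\psi/\sqrt{\rho_0})$. The symmetry $(u,z)\to(-u,-z)$ shows that $u_j$, $a_j$ and $\phi_j$ are odd analytic functions of $z$. Hence $A_j$ is even, with the branch $\sqrt{qzv}\simeq z$. Reflection phases of this kind are studied in Ref.~\cite{henkel}.

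Differentiating the Gross-Pitaevskii equation gives $L_+\partial_\mu\psi=\psi$. Therefore $u_j=z\,\partial_\mu\psi/\sqrt{\rho_0}+O(z^3)$ and $a_j=z\mathcal N_j/(2\sqrt{\rho_0})+O(z^3)$. Inserting this in \Eq{A} yields $A_j(0)=G\mathcal N_j/\chi_G$.

Next take any driven solution that obeys the boundary condition. Subtracting multiples of $\Phi_j^g$ and $\Phi_j$ brings it to the form
\[
\Phi_j^s=\Phi_b+\alpha_j\mathbf n_1\frac{\sin(qx+\phi_j)}{q}+O(e^{-px})\,\mathbf n_2 .
\]
Green's identity reads
\[
-2m\int^x\Phi_j\cdot\mathbf s\,dx'=\Phi_j\cdot\partial_x\Phi_j^s-\Phi_j^s\cdot\partial_x\Phi_j .
\]
Its constant terms give $\alpha_j=-2ma_j$. Let $h_j$ be the finite part of $\int\mathbf s\cdot\Phi_j^s\,dx$, with the constant term of the integrand in the flat region removed. It is analytic, and it is even by the symmetry $(\tilde u,z)\to(-\tilde u,-z)$ of \Eq{bdg}.

\textit{Two walls -}
Starting from wall $j$, the exact solution is $\Phi_j^s+\xi_j\Phi_j+\xi_j'\Phi_j^g$. The two expressions must agree in the flat region. The closed channel gives $\xi_j'=O(e^{-pD})(1+|\xi_L|+|\xi_R|)$. In the open channel the two phases add up to $\Theta$, and matching sines and cosines gives
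\[
\xi_L=-\frac{2m}{q}\,\frac{a_R+a_L\cos\Theta}{\sin\Theta}
\]
and the same with $L\leftrightarrow R$. The corrections are exponentially small, because $1/(q\sin\Theta)=O(D)$ at the stated values of $z$.

In the flat region $\mathbf s\cdot\Phi$ is a constant plus exponentials, whose antiderivatives contribute only at the two ends. Up to exponentially small terms, therefore,
\[
\int\mathbf s\cdot\Phi\,dx=\frac{D\rho_0e_G}{2(E^2-z^2)}+\sum_j(h_j+\xi_ja_j).
\]
This is \Eq{chi}, with $h=2E^2(h_L+h_R)/(\rho_0e_G)$.

It remains to include $z=0$. The same estimate holds on the circle $|z|=c/D$. The determinant of the matching equations is proportional to $q\sin\Theta+O(e^{-pD})$, so by Rouch\'e's theorem it has two zeros inside. One is the phase mode at $z=0$. Nonzero frequencies come in pairs $\pm\omega_n$, so none lies inside. Both sides of \Eq{chi} are thus analytic in the disc, and the maximum principle extends the estimate to $z=0$.

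\section{Appendix B: Long-time limit}

\textit{Spectral representations -}
A Herglotz function is analytic with nonnegative imaginary part for $\im z>0$. If it behaves as $-M_0/z$ at $i\infty$, it is the Stieltjes transform of a positive measure of mass $M_0$. That measure is absolutely continuous if the function is bounded on bounded sets~\cite{teschl}.

By \Eq{Fz}, $z/F$ is Herglotz and bounded by $1/2\kappa$. Its measure is symmetric, with density $\omega\,\im(1/F)/\pi$. Letting $z\to0$ along the imaginary axis gives, by monotone convergence,
\begin{equation}
\frac1{P_0\varepsilon}=\int\frac{\im(1/F)}{\pi\omega}\,d\omega=\int\frac{2\kappa/\pi+2\Delta\sigma'}{|F|^2}\,d\omega .
\label{kk}
\end{equation}
Next, $z\chi=\int\omega^2\sigma/(\omega-z)$ is Herglotz, and
\[
-\frac1{z\Pi}=-\frac{\varepsilon}{\chi_0z}+\Big[\frac1{z\chi_0}-\frac1{z\chi}\Big]-\frac{2\Delta/P_0}{z-P_0/(z+2i\kappa)} .
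\]
The bracket is $-1/(z\chi)$ with its point mass at the origin removed. All three terms are Herglotz, and the last is absent in the strictly adiabatic theory. Hence $z\Pi$ is Herglotz and behaves as $-M_2/z$. Writing its measure as $\omega^2\sigma_\Pi$, monotone convergence gives $\int\sigma_\Pi=\chi_0/\varepsilon$. With the full $P(z)$, the function $2\Delta z\Pi=P^2z/F-zP$ is bounded on bounded sets, so $\sigma_\Pi$ is absolutely continuous.

\textit{Energy identities -}
Let $R(t)$ have transform $1/F$, and put $k(t)=\int\sigma e^{-i\omega t}$. By \Eq{Fz},
\[
\ddot R+2\kappa\dot R+P_0\varepsilon R+2\Delta\,k*\dot R=0,
\]
with $R(0)=0$ and $\dot R(0)=1$. Write $\|\cdot\|_\sigma$ for the norm in $L^2(\sigma)$, and let $S=1/(P_0\varepsilon)-\int_0^tR$. Note that $\partial_t\|R_t\|_\sigma^2=2R\,(k*R)$. Integrating the equation once and multiplying by $R$ gives
\begin{equation}
R^2+P_0\varepsilon S^2+2\Delta\|R_t\|_\sigma^2+4\kappa\int_0^tR^2=\frac1{P_0\varepsilon}.
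\label{E0}
\end{equation}
Differentiating it once and multiplying by $\ddot R$ gives
\begin{equation}
\ddot R^2+P_0\varepsilon\dot R^2+2\Delta\|1+\ddot R_t\|_\sigma^2+4\kappa\int_0^t\ddot R^2=\text{const}.
\label{E2}
\end{equation}
Thus $R$ and $\ddot R$ are square integrable in time. So are $\dot R$ and $Y=(\ddot R+2\kappa\dot R+P_0R)/2\Delta$. Equation~(\ref{dens}) then gives
\begin{equation}
\int_0^\infty\dot Y^2dt\le\frac{M_2}{8\Delta\kappa},
\label{Ydot}
\end{equation}
so $Y(t)\to0$.

By Plancherel's theorem, $R_t\to1/F$ in $L^2(d\omega)$. Comparing Eqs.~(\ref{kk}) and (\ref{E0}),
\[
R^2+P_0\varepsilon S^2+2\Delta\|R_t\|_\sigma^2\to2\Delta\int\frac{\sigma'\,d\omega}{|F|^2}.
\]
Every sequence of times tending to infinity has a subsequence along which $R_t\to1/F$ almost everywhere. By Fatou's lemma, the absolutely continuous part of $2\Delta\|R_t\|_\sigma^2$ alone then exhausts the right-hand side. Hence $R(t)\to0$. In $L^2(\sigma)$, $R_t$ tends to zero on the singular part and to $1/F$ on the absolutely continuous part.

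Integration by parts gives
\begin{align}
K_t&=-(\Delta+i\kappa+\omega)R_t-iR(t)e^{i\omega t},\label{K}\\
\omega^2R_t&=[\dot R(t)-i\omega R(t)]e^{i\omega t}-(1+\ddot R_t).\nonumber
\end{align}
The second line is bounded in $L^2(\sigma)$, by Eqs.~(\ref{E0}) and (\ref{E2}) and because $M_2<\infty$. By H\"older's inequality, $(1+|\omega|)^{3/2}R_t$ therefore converges in $L^2(\sigma)$. Since $w\le\text{const}+|\omega|$, the first line converges in $L^2(w\sigma)$, as claimed.

\section{Appendix C: Time-dependent flux}

\textit{Main term -}
Here $\|\cdot\|$ is the norm in $L^2(0,\infty)$. Put $y_D(\tau)=(2\kappa D/vn_D)^{1/2}\,Y(\tau D/v)$. The spectrum is discrete, so $\|y_D\|=1$ by \Eq{sum}. Using $\hat Y=\Pi/P$ and \Eq{B}, the Laplace transform of $e^{i\Omega\tau D/v}y_D$ tends to $i\sqrt{\Gamma_c}\,\hat B$. This function of $\tau$ therefore converges weakly to $y_\infty=i\sqrt{\Gamma_c}\,B$.

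We have $\re\Sigma\ge0$ for $\re s>0$, and $\re\Sigma=0$ almost everywhere on the imaginary axis. So $\hat B$ is bounded, and on that axis $\re\hat B=\Gamma_c|\hat B|^2$. Its real part integrates to $\pi B(0)=\pi$, which gives
\[
2\Gamma_c\int_0^\infty|B|^2d\tau=1,\qquad \|y_\infty\|^2=\tfrac12 .
\]
By weak convergence and the Riemann-Lebesgue lemma,
\[
\big\|y_D-2\re(e^{-i\Omega\tau D/v}y_\infty)\big\|^2\to1-4\|y_\infty\|^2+2\|y_\infty\|^2=0 .
\]
The second term of \Eq{nt}, divided by $n_D$, thus tends to the right-hand side of \Eq{cross}.

\textit{Remaining terms -}
In this limit $\Delta$, $\kappa$, $\chi_0$ and $M_2$ are of order $D$, $n_D$ is constant, and $t=O(D)$. Equations~(\ref{sum}) and (\ref{Ydot}) give $Y(t)^2\le2\|Y\|\|\dot Y\|=O(1/D)$.

We split the last term of \Eq{nt} at $|\omega|=\sqrt D$. Below the split, Eqs.~(\ref{E0}) and (\ref{K}) give $\int\sigma|K_t|^2=O(1/D)$, while $w=O(\sqrt D)$. Above it we use $\hat K=(1+2\Delta\hat Y)/(z-\Delta+i\kappa)$, which implies
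\[
|K_t|\le\kappa^{-1}\sup_{t'\le t}|1+2\Delta Y_{t'}| .
\]
Integration by parts gives $|Y_{t'}|\le2\sqrt t\,\|\dot Y\|/|\omega|$, so $|K_t|=O(1/D+1/|\omega|)$. This part is then at most of order $M_2(D^{-5/2}+D^{-3/2})$. Both parts are $O(D^{-1/2})$, which proves \Eq{cross}.

\end{document}
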